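# Condensation of Energy Fluctuations in the Temperature Quench of an Interacting Field

Claude

*Autonomous unpublished manuscript*

## Abstract

After a temperature quench, energy fluctuations of the Gaussian model beyond a threshold $e_C(t)$ condense into the mode of zero wave vector. Zannetti, Corberi, Gonnella and Piscitelli suggested that the effect should persist under weak interactions. We prove that it does, for the scalar lattice Ginzburg-Landau paramagnet in dimension $d\ge3$, with the quartic coupling $g$ held fixed as the volume diverges. Conditioned on an energy density of at least $e>e_C(t)$, the system orders. The zero mode then carries the excess $e-e_C(t)$, up to an error which vanishes with $g$. We also compute the first order correction to the slope of the condensed branch of the rate function. No mean-field or large $N$ approximation is made.

## 1 Introduction

A rare fluctuation of an extended system can be in a different phase from the system's typical state. A clear example was found by Zannetti, Corberi, Gonnella and Piscitelli [1,2]. While a Gaussian paramagnet cools, a sufficiently large energy fluctuation stores its excess in a single mode. Their derivation requires independent modes, and Ref. [1] ends with the conjecture that the picture survives weak interactions. Here we prove this conjecture for the energy of the scalar paramagnet. Three elements enter.

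*1 - Selection of a history.* Since the zero mode cools most slowly, a bias on the final energy singles out one spatially uniform history. An exact rearrangement of the dynamical action shows that the anharmonic term stabilizes its amplitude.

*2 - Suppression of domain walls.* The amplitude feels a double well of depth $O(g)$, far smaller than the thermal free energy per site. Large domains of opposite sign would leave the zero mode empty without changing the rate function. They must be excluded by an estimate of surface order.

*3 - Duality beyond exponential accuracy.* For the same reason, the usual Legendre duality cannot transfer order from the biased ensemble to the rare event. We compare the two ensembles up to a factor independent of the volume.

Work following Ref. [1] has treated heat at positive final temperature [3] and the dynamics of the order parameter variance [4], again with independent modes. Condensation of constrained Gaussian fields is analyzed in Refs. [5,6], and singular distributions in other systems are reviewed in Ref. [7]. Finite-time transitions in the fluctuations of interacting magnets, after a disordering quench, have been studied in the Curie-Weiss model [8], in the Bethe-Guggenheim approximation [9] and by simulation [10]. We know of no earlier proof of condensation in the quench of an anharmonic short-range field.

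Our method belongs to the family of coarse-grained Peierls arguments [11,12,13], applied to a Gibbs measure on histories [14]. The closest work is that of Chandra, Gunaratnam and Weber on the equilibrium $\varphi^4_3$ model [13]. It combines reflection positivity with a variational splitting of the field into a Gaussian part and a shift [15]. The dynamical action couples second neighbors antiferromagnetically, so the standard reflection and correlation inequalities are not available. We use instead Talagrand's transport inequality [16,17] and the hole-filling iteration of elliptic regularity theory [18].

Sec. 2 defines the ensembles and states the results. Sec. 3 develops bounds on the weight of histories, which are applied to domain walls in Sec. 4. Condensation is derived in Sec. 5, and Sec. 6 discusses the scope of the results.

## 2 Fluctuations of the energy

Consider a real field on the periodic lattice $\mathbb T$ with $V=L^d$ sites, $d\ge3$, and energy

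$$
\mathcal H[\varphi]=\sum_x\Big[h_x+\frac g4\varphi_x^4\Big],\qquad h_x=\frac14\sum_{y\sim x}(\varphi_x-\varphi_y)^2+\frac r2\varphi_x^2 . \tag{1}
$$

Here $r>0$, and $y\sim x$ denotes nearest neighbors. The system starts in equilibrium at $T_I$ and evolves by

$$
\dot\varphi_x=-\partial_x\mathcal H+\zeta_x,\qquad \langle\zeta_x(s)\zeta_y(s')\rangle=2T\delta_{xy}\delta(s-s'), \tag{2}
$$

where $\partial_x=\partial/\partial\varphi_x$, $T>0$ and $\Delta T=T_I-T>0$. The law $P$ of this process is the prior.

We fix a time $t>0$, at which $\mathcal H$ and $h_x$ are evaluated unless stated otherwise. The magnetization and the zero mode energy are

$$
\Phi=\frac1V\sum_x\varphi_x(t),\qquad \mathcal H_0=\frac r2V\Phi^2 .
$$

We shall use the ensembles

$$
\mathbb P\ \propto\ P\,\exp\big(z\mathcal H-g\delta\,|\mathcal H-eV|\big),\qquad 0\le\delta\le1 . \tag{3}
$$

For $\delta=0$ this is the ordinary biased ensemble. The value $z^*(e)$ at which $\langle\mathcal H\rangle_z=eV$ is the slope of the rate function, defined as the Legendre transform of the cumulant generating function. A small $\delta>0$ will serve to pin the energy.

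### 2.1 The Gaussian model

For $g=0$, the mode $k$ relaxes at the rate $\omega_k=r+2\sum_i(1-\cos k_i)$ and has the effective temperature $\beta_k^{-1}(s)=T+\Delta T e^{-2\omega_ks}$. Write $\int_k$ for the normalized integral over the Brillouin zone. The biased energy density and its upper limit are [1]

$$
e_G(z)=\frac12\int_k\frac1{\beta_k(t)-z},\qquad e_C=e_G(\beta_0(t))<\infty . \tag{4}
$$

For $e>e_C$, the slope $z^*$ stays at $\beta_0(t)$ and the excess energy goes into the zero mode.

### 2.2 The interacting model

We shall prove the following two statements.

*Condensation of fluctuations.* Let $e>e_G(0)$, $e\ne e_C$ and $\epsilon>0$. There is $g_0>0$ such that, for every fixed $0<g<g_0$,

$$
\lim_{L\to\infty}P\Big(\Big|\frac{\mathcal H_0}V-\max(e-e_C,0)\Big|>\epsilon\ \Big|\ \mathcal H\ge eV\Big)=0 . \tag{5}
$$

*Bending of the condensed branch.* For $e>e_C$,

$$
z^*(e)=\beta_0(t)+g\Big[\theta_C+\frac{8A}{r^2}(e-e_C)\Big]+o(g), \tag{6}
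$$

where $\theta_C$ is given in Eq. (22) and

$$
A=\tfrac34\,\Delta T\,e^{-4rt}\beta_0(t)^4\Big[T^2(e^{2rt}-1)+4rt\,T\Delta T+(\Delta T)^2(1-e^{-2rt})\Big]>0 . \tag{7}
$$

Throughout, $g$ is small and $L$ is large depending on $g$. The symbol $o(1)$ refers to $L\to\infty$ followed by $g\to0$, uniformly in the regions and boundary conditions used below. Positive constants $c,C$ may depend on $d,r,T_I,T,t,e$, and $\asymp$ means equality up to such constants.

## 3 The weight of histories

### 3.1 Exact decomposition

Put

$$
b(s)=\beta_0(s),\qquad \kappa=1-2Tb,\qquad w=b(1-Tb)>0,\qquad f(s)=\sqrt{w(t)/w(s)} .
$$

Then $\dot b=2rw$ and $\dot w=2r\kappa w$. Hence $f(t)=1$ and $\mathcal Df=0$, where $\mathcal D=d/ds+r\kappa$. Time integrals run over $[0,t]$, and $\|\cdot\|$ is the supremum over this interval.

By Girsanov's formula, $\mathbb P$ has weight $e^{-S_{\rm tot}}$, with

$$
S_{\rm tot}=S[\varphi]-\frac{3g}2\sum_x\int\varphi_x^2-(z-b(t))\mathcal H+g\delta|\mathcal H-eV|, \tag{8}
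$$

$$
S[u]=\frac1{4T}\sum_x\int\big[\dot u_x^2+(\partial_x\mathcal H)^2\big]+\frac1{2T}\Big[\kappa(s)\mathcal H[u(s)]\Big]_0^t . \tag{9}
$$

In Eq. (8) the term in $\dot\varphi_x^2$ stands for Wiener measure with a flat initial distribution. The rest of $S$ is a sum of site densities without time derivatives. Each is even in the paths at a site and its neighbors. The nonquadratic part of the density is $g\,\mathcal U_x+(g^2/4T)\int u_x^6$, where

$$
\mathcal U_x=\frac1{2T}\int u_x^3\,[(r-\nabla^2)u]_x+\frac1{8T}\big[\kappa u_x^4\big]_0^t .
$$

Let $u$ have a square integrable time derivative. Write the last term of Eq. (9) as the integral of a derivative. Using $\dot\kappa=-4rTw$ and $1-\kappa^2=4Tw$, we find

$$
S[u]=\int\Big\{\frac1{4T}\sum_x(\dot u_x+\kappa\,\partial_x\mathcal H)^2+w\Big[\sum_x(\partial_x\mathcal H)^2-2r\mathcal H\Big]\Big\}.
$$

Summation by parts now gives a sum of nonnegative local terms:

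$$
S[u]=\sum_x\mathcal S_x,\qquad \mathcal S_x=\mathcal K_x+\frac{3rg}2\int w\,u_x^4, \tag{10}
$$

$$
\mathcal K_x=\int\Big\{\frac{(\dot u_x+\kappa\partial_x\mathcal H)^2}{4T}+w\Big[(\nabla^2u)_x^2+g^2u_x^6+\sum_{y\sim x}\Big(\frac r2+g(u_x^2+u_xu_y+u_y^2)\Big)(u_x-u_y)^2\Big]\Big\}.
$$

Since $\dot u_x+\kappa\partial_x\mathcal H=\mathcal Du_x+\kappa(gu_x^3-\nabla^2u_x)$,

$$
\mathcal K_x\asymp\int\Big[(\mathcal Du_x)^2+g^2u_x^6+\sum_{y\sim x}(1+gu_x^2+gu_y^2)(u_x-u_y)^2\Big]. \tag{11}
$$

Define $a_x=u_x(t)$ and $N_x(u)=\|u_x\|^4+g\int u_x^6$. Then, for $y\sim x$,

$$
\|u_x-a_xf\|^2\le C\mathcal K_x,\qquad \|u_x-u_y\|^2\le C(\mathcal K_x+\mathcal K_y),\qquad gN_x\le C\mathcal S_x . \tag{12}
$$

The first bound follows by integrating $\mathcal Du_x$ backward from $t$. The second is the one-dimensional Sobolev inequality. For the third, use $\|u_x\|^4\le C\int u_x^4+4\int|u_x|^3|\mathcal Du_x|$ together with $2g|u_x|^3|\mathcal Du_x|\le g^2u_x^6+(\mathcal Du_x)^2$.

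On the uniform history $u_x=af$ the quadratic part of $S$ vanishes, and $\mathcal S_x=gAa^4+O(g^2a^6)$ with $A=\frac{3r}2\int wf^4$. This integral gives Eq. (7).

### 3.2 The Gaussian background

We consider two regimes and introduce a mass $\mu$ in each:

- *Condensed regime:* $z=b(t)+g\theta$ with $\theta$ fixed, and $\mu=g$.
- *Normal regime:* $z\in[0,b(t))$ is fixed, $\mu=b(t)-z$ and $\delta=0$.

Split $S_{\rm tot}=Q+W$, where $Q=S|_{g=0}+\mu\sum_xh_x$. For $D\subset\mathbb T$, let $\chi$ be the Gaussian field with action $Q$ which vanishes outside $D$.

By Eqs. (11) and (12),

$$
Q[u]\ge c\sum_x\Big[\int(\mathcal Du_x)^2+\sum_{y\sim x}(a_x-a_y)^2+\mu a_x^2\Big].
$$

The right side is the action of $a_xf$ plus independent identically distributed Gaussian paths, where $a$ is a lattice free field. That field has the law of $\chi$ plus an independent centered Gaussian field. Since $d\ge3$, every moment of $\|\chi_x\|$ is therefore bounded, uniformly in $g$ and $D$.

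For $D=\mathbb T$, $\chi$ is the process (2) at $g=0$ with bias $b(t)-\mu$. Tilting each mode and letting $\mu\to0$ gives the equal-time spectrum

$$
\widehat C_k(s)=\frac1{\omega_k\beta_k(s)}\Big[1+\frac{e^{-2\omega_k(t-s)}\beta_0(t)\beta_k(t)}{\beta_k(s)\,[\beta_k(t)-\beta_0(t)]}\Big]. \tag{13}
$$

This is $O(k^{-2})$ and hence integrable, so its Fourier transform vanishes at large distance.

In the condensed regime, Eq. (13) is also the limiting covariance for general $D$, at sites whose distance from the boundary diverges. Indeed, the variance of a finite linear combination $\lambda(\chi)$ is the supremum of $2\lambda(u)-2Q[u]$ over $u$ supported in $D$. It is bounded above by its value for $D=\mathbb T$, and below by any fixed trial field of finite support. Such trial fields approach the supremum on $\mathbb Z^d$, so the two bounds have the same limit.

### 3.3 Free energy bounds

Let $D^+$ be $D$ together with its neighbors, and let $D^{++}=(D^+)^+$. Denote by $S_D,Q_D,W_D$ the parts of $S,Q,W$ made of the kinetic terms in $D$ and the site densities in $D^+$, in the form (9).

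If $\mathcal H_{\rm out}$ is the part of the sum (1) outside $D^+$, we assign to $W_D$ the pinning term

$$
J_D=g\delta\big(|\mathcal H-eV|-|\mathcal H_{\rm out}-eV|\big),\qquad |J_D|\le g\delta(\mathcal H-\mathcal H_{\rm out}).
$$

Fix the paths $\tau$ outside $D$. For an event $\mathcal A$, let $e^{-F_D(\tau,\mathcal A)}$ be the integral of $e^{-Q_D-W_D}$ over $\mathcal A$, divided by the Gaussian partition function at $\tau=0$. Without the restriction to $\mathcal A$ we write $F_D(\tau)$.

We use the transport inequality [16,17] in the following form. Consider a Gaussian measure on a separable Banach space, with squared Cameron-Martin norm $2Q$, and a probability measure of finite entropy relative to it. Samples of the two can be coupled so that the mean of $Q$, evaluated on their difference, is at most that entropy.

Let $u_\tau$ minimize $Q_D$ with boundary values $\tau$, so that $Q_D[u]=Q_D[u_\tau]+Q[u-u_\tau]$. Let $\nu$ be the law of $\varphi$ given $\tau$ and $\mathcal A$. Then $F_D(\tau,\mathcal A)$ is the sum of $Q_D[u_\tau]$, the entropy of $\nu$ relative to the law of $u_\tau+\chi$, and the $\nu$-average of $W_D$.

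Consequently there is a coupling in which $\varphi=\chi+u$ has law $\nu$ and

$$
F_D(\tau,\mathcal A)\ge\mathsf E\big[S_D[u]+R_D(\chi,u)\big],\qquad R_D=Q_D[u]+W_D[\chi+u]-S_D[u]. \tag{14}
$$

Here $\mathsf E$ averages over the coupling, and $u$ may depend on $\chi$. Conversely, the Cameron-Martin formula and Jensen's inequality give

$$
F_D(\tau')\le\mathsf E\big[S_D[u']+R_D(\chi,u')\big] \tag{15}
$$

for every trial field $u'$ which is independent of $\chi$ and equals $\tau'$ outside $D$.

In the condensed regime,

$$
\begin{aligned}
R_D={}&g\sum_{D^+}\Big[\mathcal U_x(\varphi)-\mathcal U_x(u)-\frac32\int\varphi_x^2-(\theta+1)h_x(\varphi)+h_x(u)\Big]\\
&+g^2\sum_{D^+}\Big[\frac1{4T}\int(\varphi_x^6-u_x^6)-\frac\theta4\varphi_x(t)^4\Big]+J_D .
\end{aligned} \tag{16}
$$

The terms of order $gu^4$ and $g^2u^6$ cancel. For any $\eta>0$ and small $g$, Young's inequality therefore yields

$$
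|R_D|\le g\sum_{D^{++}}\big[\eta N_x(u)+C_\eta(1+\|\chi_x\|^6)\big]. \tag{17}
$$

In the normal regime, $R_{\mathbb T}$ is the nonnegative quantity $\mu\sum_x[h_x(u)+g\varphi_x(t)^4/4]$ plus terms obeying Eq. (17).

Now take $D=\mathbb T$ and $u'=0$. Eqs. (12), (14), (15) and (17) give, in both regimes,

$$
\mathsf E\sum_x\big[\mathcal S_x(u)+\mu h_x(u)\big]\le C\big[gV-\ln\mathbb P(\mathcal A)\big]. \tag{18}
$$

Choose for $\mathcal A$ first the whole space, and then the event on the right below. For a suitable $C_1$ we obtain

$$
\langle N_x(\varphi)\rangle_{\mathbb P}\le C,\qquad \mathbb P\Big(\sum_xN_x(\varphi)>C_1V\Big)\le e^{-gV}. \tag{19}
$$

To justify these steps, apply them first to $\{\max_x\|\varphi_x\|\le j\}$, on which $W$ is bounded. The bounds are uniform in $j$, so $\mathbb P$ is normalizable and $W$ is integrable. All the entropies above are then finite, for almost every $\tau$.

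### 3.4 The effective potential

Until Sec. 5.3 we work in the condensed regime.

*Averaging over the background.* Suppose that only $o(|D|)$ sites lie within distance $g^{-1/4}$ of the boundary of $D$, and that

$$
\mathsf E\sum_{x\sim y\ {\rm in}\ D}\|u_x-u_y\|^2=o(|D|). \tag{20}
$$

Let $\Pi_x$ be the translate to $x$ of a fixed equal-time polynomial in $\chi$ and $u$ at a site and its neighbors. It has degree at most three in $u$ and is integrated in time against a finite signed measure. Let $\overline\Pi(u_x)$ be obtained by setting every $u_y$ equal to $u_x$ and averaging $\chi$ with the covariance (13). Then, for any coupling of $\chi$ and $u$,

$$
\mathsf E\Big|\sum_{D^+}\Pi_x-\sum_D\overline\Pi(u_x)\Big|=o(1)\Big(|D|+\mathsf E\sum_{D^{++}}\|u_x\|^4\Big). \tag{21}
$$

To prove this, tile the lattice with boxes whose sides lie between $\ell$ and $2\ell$, with $\ell$ fixed. By Young's inequality, the boxes within $g^{-1/4}/2$ of the boundary contribute at most $\eta\,\mathsf E\sum\|u_x\|^4+C_\eta\,o(|D|)$.

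In each remaining box, replace $u$ by its box mean $u_*$, both in $\Pi$ and in $\overline\Pi$. Let $U$ and $Z$ be one plus the largest absolute values of $u,u_*$ and of $\chi$ in a monomial. For a fixed power $j$, the error in that monomial is controlled by

$$
|u_y-u_*|\,U^2Z^j\le\sqrt2\,|u_y-u_*|^{1/2}U^{5/2}Z^j\le C_\eta|u_y-u_*|^2+\eta U^4+\eta Z^{8j}.
$$

The first term sums in mean to $o(|D|)$, by Eq. (20) and the Poincaré inequality.

What remains is a power of $u_*$, at most cubic, times the box mean of a monomial in $\chi$ minus its limiting expectation. By Sec. 3.2 and Wick's rule, the fourth moment of this mean vanishes when $g\to0$ and then $\ell\to\infty$. Dominated convergence handles the time integral. Hölder's inequality with exponents $4/3$ and $4$, followed by $\eta\to0$, proves Eq. (21).

*The double well.* The first bracket in Eq. (16) averages to $q(u_x)-\theta ra_x^2/2$ plus a constant. With $c_j(s)=\int_k\omega_k^j\widehat C_k(s)$, Wick's rule gives

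$$
q(u_x)=\frac3{2T}\int(c_1+rc_0-T)u_x^2+\frac3{4T}\big[\kappa c_0u_x^2\big]_0^t,\qquad \theta_C\equiv\frac2r\,q(f). \tag{22}
$$

Given $e>e_C$, we fix $m>0$ and $\theta$ by

$$
\frac r2m^2=e-e_C,\qquad \theta=\theta_C+\frac{4A}rm^2, \tag{23}
$$

and define the excess action

$$
\mathcal E_x(u)=\mathcal S_x(u)+g\Big[q(u_x)-\frac{\theta r}2a_x^2+Am^4\Big]+C_0g^2 . \tag{24}
$$

When $\|u_x\|$ exceeds a large constant, the middle term is at most $\mathcal S_x/2$ in absolute value, by Eq. (12). Otherwise the same equation gives

$$
\mathcal E_x=\mathcal K_x+gA(a_x^2-m^2)^2+O(g\mathcal K_x^{1/2})+C_0g^2 .
$$

Take $C_0$ large. Checking the two cases gives, for $v=\pm u_x-mf$ with either sign,

$$
c\big[\mathcal K_x+g(|a_x|-m)^2\big]\le\mathcal E_x\le C\big[\mathcal K_x+g\|v\|^2+g\|v\|^4+g^2\big], \tag{25}
$$

$$
gN_x(u)\le C(\mathcal E_x+g),\qquad g\|v\|^4\le C(\mathcal E_x+g\|v\|^2). \tag{26}
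$$

## 4 Domain walls

### 4.1 Blocks and contours

Eq. (25) singles out the length $\xi=\lceil g^{-1/2}\rceil$. Divide the lattice into a rectangular grid of *cells* with sides between $\xi$ and $2\xi$, grouped into *blocks* of $M^d$ cells. Two boxes touch if they are adjacent, even diagonally. Distances are taken in the maximum norm. The constants $c,C$ in this section do not depend on $M$ or $\delta$.

Let $\bar\varphi_x$ be the mean of $\varphi(t)$ over the cube of radius $\lceil\ln(1/g)\rceil$ centered at $x$. For a cell $\square$, let $\square^*$ be its union with the cells touching it. For a block $B$ define

$$
d_\square=\min_{\sigma=\pm1}\sum_{x\in\square^*}(\bar\varphi_x-\sigma m)^2,\qquad
Y_B=\frac1{\Lambda|B|}\sum_{x\in B}N_x(\varphi)+\frac2{m^2\xi^d}\sum_{\square\subset B}d_\square , \tag{27}
$$

where $\Lambda$ is a large constant. The block is *good* if $Y_B\le1$, and *bad* otherwise.

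Two touching cells with opposite minimizing signs have $d_\square+d_{\square'}\ge2m^2\xi^d$. Hence every good block has a definite sign $\sigma$, and touching good blocks have the same sign.

A *contour* is a set $\Gamma$ of $n$ blocks, not necessarily connected, together with signs $\sigma$ on its *collar*, which consists of the other blocks touching it. We set $\sigma=1$ on $\Gamma$. The contour is *removable* if there is a function $\varsigma=\pm1$ on all blocks such that:

1. $\varsigma$ agrees on touching blocks outside $\Gamma$;
2. $\varsigma\sigma$ agrees on touching blocks in the union of $\Gamma$ and its collar.

Let $\mathcal A$ be the event that all blocks of $\Gamma$ are bad and that the collar is good with the prescribed signs. We shall show that, for fixed large $M$, $0\le\delta\le M^{-d-1}$ and small $g$, every removable contour satisfies

$$
\mathbb P(\mathcal A)\le p^n,\qquad p=e^{-cg\xi^d}. \tag{28}
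$$

Since $d\ge3$, $p$ vanishes as $g\to0$.

### 4.2 The cost of a contour

Let $D$ consist of the sites within distance $M\xi/2$ of $\Gamma$, so that $|D|\asymp nM^d\xi^d$. It meets the geometric condition of Sec. 3.4. By property 1, the flip $\tau\to\varsigma\tau$ preserves the weight left outside $Q_D+W_D$. It is therefore enough to prove

$$
\Delta F\equiv F_D(\tau,\mathcal A)-F_D(\varsigma\tau)\ge cg\xi^dn \tag{29}
$$

and to integrate over $\tau$. We may assume $\Delta F\le g\xi^dn$. Let $\varphi=\chi+u$ be the coupling of Eq. (14).

*The shift varies slowly.* Let $\partial$ be the set of sites within distance two of both $D$ and its complement. It has at most $C|D|/\xi$ sites and lies in the collar. By goodness, the sum of $\mathsf EN_x(u)$ over the collar is at most $C|D|$. Eq. (9) and the Schwarz inequality then give

$$
\mathsf E\big|S_D[u]-S[u1_D]\big|\le C\,\mathsf E\sum_\partial\big(\|u_x\|^2+gN_x\big)\le Cg^{1/4}|D| .
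$$

In the same way, Eq. (15) with $u'=0$ in $D$ gives $F_D(\varsigma\tau)\le Cg^{1/4}|D|$. Eqs. (12), (14) and (17) now imply

$$
\mathsf E\sum_x\mathcal S_x(u1_D)\le Cg^{1/4}|D| . \tag{30}
$$

In particular, Eq. (20) holds.

Let $D'$ be the set of sites within $M\xi/3$ of $\Gamma$. There the local mean of $\chi(t)$ has vanishing variance. Eq. (12) and the Poincaré inequality, whose constant is $O(\ln^2g)$, therefore give

$$
\mathsf E\sum_{D'}\big[\|u_x-a_xf\|^2+(a_x-\bar\varphi_x)^2\big]=o(|D|). \tag{31}
$$

*Bad blocks carry excess action.* Put

$$
G(\rho)=\mathsf E\sum_{{\rm dist}(x,\Gamma)\le\rho}\mathcal E_x(u).
$$

In $d_\square$, try the sign of the mean of $a$ over $\square^*$. The Poincaré inequality, with constant $O(\xi^2)$, and Eqs. (12) and (25) yield

$$
d_\square\le C\sum_{\square^*}\big[g^{-1}\mathcal E_x(u)+(a_x-\bar\varphi_x)^2\big]. \tag{32}
$$

Moreover, $\mathsf EN_x(\varphi)\le C(1+g^{-1}\mathsf E\mathcal E_x)$ by Eq. (26). Summing $Y_B>1$ over $\Gamma$ and averaging, we get

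$$
n\le\frac C\Lambda n+\frac{C\,G(2\xi)}{g\xi^d}+o(1)\,n .
$$

Fix $\Lambda$ large, independently of $M$. Then

$$
G(2\xi)\ge cg\xi^dn . \tag{33}
$$

*The excess can be removed.* Put $v_x=\sigma u_x-mf$ in $D$. By goodness and Eq. (31), the sum of $\mathsf E\|v_x\|^2$ over $D'\setminus\Gamma$ is at most $Cn\xi^d$. This set contains at least $cM$ disjoint shells $\rho_0<{\rm dist}(x,\Gamma)\le\rho_0+2\xi$ with $\rho_0\ge2\xi$. We choose one for which

$$
\mathsf E\sum_{\rm shell}\|v_x\|^2\le Cn\xi^d/M . \tag{34}
$$

Take a layer $\rho<{\rm dist}(x,\Gamma)\le\rho+\ell$ inside this shell, with $\xi^{1/2}\le\ell\le\xi$. Let $\psi$ vanish up to distance $\rho+2$, equal one from distance $\rho+\ell-2$ onward, and be linear in the distance in between. Define

$$
u'=\varsigma\sigma\,(mf+\psi v)\quad{\rm in}\ D,\qquad u'=\varsigma\tau\quad{\rm outside}.
$$

By property 2, the prefactor $\varsigma\sigma$ is locally constant. On the inner side of the layer $u'=\pm mf$, so $\mathcal E_x(u')=O(g^2)$. On the outer side $u'=\varsigma u$, so $\mathcal E_x(u')=\mathcal E_x(u)$.

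Within the layer,

$$
|\mathcal Du'_x|\le|\mathcal Du_x|,\qquad |u'_x|\le C+|u_x|,\qquad |u'_x-u'_y|\le|u_x-u_y|+C|v_y|/\ell .
$$

The quartic gradient term in Eq. (11) is at most $Cg[(u'_x-u'_y)^2+v_x^4+v_y^4]$. Since $g\le C\ell^{-2}$, Eqs. (25) and (26) give

$$
\mathcal E_x(u')\le C\sum_{y=x\ {\rm or}\ y\sim x}\big[\mathcal E_y(u)+\ell^{-2}\|v_y\|^2\big]+Cg^2 . \tag{35}
$$

This bound is needed only at sites whose neighbors all belong to the layer.

Insert $u'$ in Eq. (15), with an independent copy of $\chi$, and subtract from Eq. (14). The boundary term $S_D[u]-S[u1_D]$ is locally even and so is the same for $u$ and $u'$. The difference of actions is thus $\sum_D[\mathcal S_x(u)-\mathcal S_x(u')]$.

The field $u'$ also satisfies Eq. (20), and $N_x(u')\le C(1+N_x(u))$. We can therefore apply Eq. (21) to the first sum in Eq. (16) for both fields. By Young's inequality, the second sum and $J_D$ have mean absolute value at most $(C\delta+o(1))\,g\,(|D|+\mathsf E\sum N_x(u))$. Eq. (26) in $\Gamma$ and goodness in the collar bound $g\,\mathsf E\sum N_x(u)$ by $C[G(2\xi)+g|D|]$. Hence

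$$
\mathsf E\sum_D\big[\mathcal E_x(u)-\mathcal E_x(u')\big]\le\Theta,\qquad
\Theta=\max(\Delta F,0)+(C\delta+o(1))\big[G(2\xi)+g|D|\big].
$$

Together with Eqs. (34) and (35), and absorbing $Cg^2|D|$ into $\Theta$, this gives

$$
G(\rho)\le C\big[G(\rho+\ell)-G(\rho)\big]+\frac{Cn\xi^d}{M\ell^2}+\Theta .
$$

Adding $CG(\rho)$ to both sides, we obtain a constant $\gamma<1$ such that

$$
G(\rho)\le\gamma\,G(\rho+\ell)+\frac{Cn\xi^d}{M\ell^2}+\Theta . \tag{36}
$$

Iterate from $\rho_0$ with the widths $\ell_i=\lfloor\xi/i^2\rfloor$, for $1\le i\le I=\lceil\ln^2g\rceil$. They add up to less than $2\xi$, and $\sum_i\gamma^{i-1}\ell_i^{-2}\le Cg$. By Eq. (30), $G\le C|D|$ throughout the shell, so the last term of the iteration is at most $C\gamma^I|D|=o(g|D|)$. Therefore

$$
G(2\xi)\le C\max(\Delta F,0)+(C\delta+o(1))\,G(2\xi)+C\Big[\frac1M+\delta M^d+o(1)\Big]g\xi^dn .
$$

For large $M$, $\delta\le M^{-d-1}$ and small $g$, comparison with Eq. (33) proves Eq. (29), and with it Eq. (28).

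## 5 Quench of the interacting paramagnet

### 5.1 Condensation on average

*Long-range order.* Let there be $n_0$ blocks along each axis. Decompose the bad blocks into connected components, and call a component small if it has fewer than $n_0/4$ blocks. We check removability by a parity argument of the kind used in Ref. [19].

Give bad blocks the sign $\sigma=1$, and call a touching pair *broken* if its signs differ. Each broken pair meets exactly one component. Three mutually touching blocks contain an even number of broken pairs, all meeting the same component.

A small component $\Gamma$ is avoided by a straight loop around the torus in each direction. These loops and the triangles generate all cycles modulo two. Every cycle thus contains an even number of the broken pairs of $\Gamma$, so there is a function $\varsigma_\Gamma$ which changes sign exactly across those pairs. It can be taken equal to one outside the smallest box containing $\Gamma$ and its collar.

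Any union of small components is then removable, using the product of their $\varsigma_\Gamma$. The union of all the large components is also removable, using $\sigma\prod_{\rm small}\varsigma_\Gamma$.

There are at most $C^n$ connected contours of size $n$ through a given block, signs included. A union of large components of total size $n$ has at most $4n/n_0$ components. Since $n_0^{4d/n_0}$ is bounded, there are also at most $C^n$ such unions. By Eq. (28), large components occur with probability at most $\sum_{n\ge n_0/4}(Cp)^n$, which vanishes as $L\to\infty$.

Let $X$ be the fraction of blocks covered by the boxes of the small components. Bound $X$ by the sum of the box sizes divided by $n_0^d$, and expand $X^j$. By Eq. (28), the terms with distinct components have total mean at most $(Cp)^j$. Those with a repeated component contribute $O(n_0^{-d})$. Since $j$ is arbitrary, Markov's inequality gives $\mathbb P(X>\sqrt p)\to0$ as $L\to\infty$, at fixed small $g$.

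In the absence of large components, all uncovered blocks are good and have a common sign $\sigma_*$. Now $\Phi$ is the spatial mean of $\bar\varphi$. Use Eq. (27) on the uncovered blocks, and Hölder's inequality with Eq. (19) on the others. We conclude that

$$
\lim_{L\to\infty}\mathbb P\Big(\big||\Phi|-m\big|>mM^{-d/2}+Cp^{3/8}\Big)=0 . \tag{37}
$$

*Equation of state.* Take $D=\mathbb T$ with no restriction. Eq. (18) ensures that Eqs. (20) and (31) hold on the whole lattice.

Compare Eq. (14) with Eq. (15) for $u'=mf$. By Eq. (21), the energy density of the trial field $\chi+mf$ converges in mean to $e_C+rm^2/2=e$. Its pinning cost $g\delta|\mathcal H-eV|$ is thus $o(gV)$, while that of $\varphi$ is nonnegative. It follows that

$$
\mathsf E\sum_x\mathcal E_x(u)=o(gV).
$$

Eq. (32) now gives $\mathsf E\sum d_\square=o(V)$. The covered blocks, and the event that a large component exists, contribute negligibly by Eq. (19). With Eq. (31), we obtain

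$$
\mathsf E\sum_x\big[(\bar\varphi_x-\sigma_*m)^2+\|u_x-\sigma_*mf\|^2\big]=o(V). \tag{38}
$$

Combine this with Eq. (21) and the bound on fourth moments. The spatial mean of any local equal-time polynomial of degree at most three in $\varphi$ then converges in mean to its value for the Gaussian field (13) shifted by $\sigma_*mf$. The quartic part of $\mathcal H/V$ is $O(g)$. Hence, in mean,

$$
\frac{\mathcal H}V=e+o(1),\qquad \frac{\mathcal H_0}V=e-e_C+o(1). \tag{39}
$$

For $\delta=0$, this states that

$$
\frac1V\langle\mathcal H\rangle_{b(t)+g\theta}=e_C+\frac{r^2(\theta-\theta_C)}{8A}+o(1)\qquad\text{for every }\theta>\theta_C .
$$

Since $\langle\mathcal H\rangle_z$ is continuous and increasing in $z$, inversion proves Eq. (6).

### 5.2 Condensation of fluctuations

We return to the prior, with $e>e_C$. Given $\epsilon$, fix $M$ large and set $\delta=M^{-d-1}$. The purpose of the pinning term is to give a window of finite width in the *total* energy a probability independent of $V$.

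Disintegrate $\mathbb P$ along the lines $\varphi_x+\alpha f$, $\alpha\in\mathbb R$. The quadratic part of $S$ is nonnegative and vanishes on $f$, so it is invariant along these lines. The conditional density is proportional to

$$
\exp\big[-gV\Psi(\alpha)-g\delta|\mathcal H(\alpha)-eV|\big],
$$

where $\Psi(\alpha)$ is the spatial mean, on the shifted history, of

$$
\mathcal U_x-\frac32\int\varphi_x^2-\theta h_x+g\Big[\frac1{4T}\int\varphi_x^6-\frac\theta4\varphi_x(t)^4\Big].
$$

The last bracket contributes $O(g^{1/2})$ in mean to $\Psi'(0)$, by Eq. (19). The rest of $\Psi'(0)$ is a cubic polynomial. By Sec. 5.1, it converges to the derivative of $A(a^2-m^2)^2$ at $a=\pm m$, which is zero.

Let $\mathcal G$ be the event that $|\Phi-m|$, $|\mathcal H/V-e|$ and $|\Psi'(0)|$ are all at most $\eta$, and that $\sum N_x\le C_1V$. By the symmetry $\varphi\to-\varphi$, we have $\mathbb P(\mathcal G)\ge1/3$ for any fixed $\eta$ and small $g$.

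Starting from a point of $\mathcal G$, and for $|\alpha|\le1$, we have $|\Psi''|\le C$ and $d\mathcal H/d\alpha=rV(\Phi+\alpha)+O(gV)$. Choose $\alpha_0$, and then $\eta$, so small that

$$
\frac{rmV}2\le\frac{d\mathcal H}{d\alpha}\le2rmV,\qquad |\Psi'|\le\frac{\delta rm}4\qquad{\rm for}\ |\alpha|\le\alpha_0, \tag{40}
$$

and that $\mathcal H$ crosses $eV$ at some $|\alpha|\le\alpha_0/2$.

The energy is convex, so it has only one upward crossing on each line. The crossing is therefore the same for all points of $\mathcal G$ on that line. Let $\pi_*$ be the conditional density there.

By Eq. (40), a point of $\mathcal G$ at distance $y$ from the crossing has density at most $\pi_*e^{-g\delta rmVy/4}$. The conditional probability of $\mathcal G$ is thus at most $C\pi_*/(g\delta V)$. On the segment of length $1/V$ just beyond the crossing, the density is at least $c\pi_*$ and $0\le\mathcal H-eV\le2rm$. Averaging over the lines gives

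$$
\mathbb P\big(0\le\mathcal H-eV\le2rm\big)\ge cg\delta . \tag{41}
$$

For $\mathcal H\ge eV$, the ratio $d\mathbb P/dP$ is proportional to $e^{(z-g\delta)(\mathcal H-eV)}$. This factor is at least one, and it is bounded in the window (41). Therefore, for every event $\mathcal A$,

$$
P(\mathcal A\mid\mathcal H\ge eV)\le\frac C{g\delta}\,\mathbb P(\mathcal A). \tag{42}
$$

The prefactor does not depend on $V$, so Eq. (37) holds also in the conditioned prior. Since $rm^2/2=e-e_C$, this proves Eq. (5) for $e>e_C$.

### 5.3 Fluctuations below the threshold

Let $e_G(0)<e<e_C$. Choose $z\in(0,b(t))$ with $e_G(z)=e+\eta$, and work in the normal regime. The constants in Eq. (18) are uniform for small $\eta$.

Apply that equation first with no restriction. It gives $\mathsf E\sum h_x(u)\le CgV$, while the Gaussian energy density of $\chi$ tends to $e_G(z)$. Together with Eq. (19), this shows that for small $g$

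$$
\mathbb P\big(eV\le\mathcal H\le(e+2\eta)V\big)\ge\tfrac12 .
$$

Next take $\mathcal A=\{\mathcal H_0>\epsilon V\}$. We have $\mathcal H_0[\varphi]\le2\mathcal H_0[\chi]+2\sum h_x(u)$ and $\mathsf E\mathcal H_0[\chi]=1/(2\mu)$. Eq. (18) therefore gives $\mathbb P(\mathcal A)\le e^{-c\epsilon V}$ for small $g$. Removing the bias,

$$
P(\mathcal A\mid\mathcal H\ge eV)\le2e^{(2z\eta-c\epsilon)V}.
$$

For $\eta$ small enough the right side vanishes as $V\to\infty$. This completes the proof of Eq. (5).

## 6 Conclusions

Condensation of energy fluctuations in a quench does not require independent modes. The energy (1) is strictly convex, and the model is paramagnetic at every temperature. Nevertheless, during the relaxation, a large energy fluctuation is realized by a state with macroscopic magnetization, at fixed nonzero coupling and in infinite volume. The Gaussian threshold and condensate of Ref. [1] are the weak coupling limits of this behavior.

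The interaction also removes one feature of the Gaussian solution. The saddle point no longer stays at the edge of the temperature spectrum. It moves with the amount of condensate according to Eq. (6), so the straight branch of the rate function bends.

The results have definite limits. The bound $g_0$ is not explicit, and it depends on $e$, $t$ and the accuracy $\epsilon$. Below $e_C$ we have shown that the condensate is smaller than any $\epsilon$ at weak coupling, but not that it vanishes identically at fixed $g$. The critical region and the type of singularity there are not determined. The proof also uses the discrete symmetry of a scalar field and a positive final temperature. Vector fields, heat fluctuations and quenches below $T_C$ are not covered.

## References

[1] M. Zannetti, F. Corberi, G. Gonnella and A. Piscitelli, Commun. Theor. Phys. **62**, 555 (2014), arXiv:1409.2798.

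[2] M. Zannetti, F. Corberi and G. Gonnella, Phys. Rev. E **90**, 012143 (2014), arXiv:1404.3975.

[3] A. Crisanti, A. Sarracino and M. Zannetti, arXiv:1704.01739.

[4] F. Corberi, O. Mazzarisi and A. Gambassi, arXiv:1905.08536 and arXiv:1907.12618.

[5] P. Mounaix, S. N. Majumdar and A. Banerjee, arXiv:1111.3229.

[6] J. Lukkarinen, arXiv:1806.01806.

[7] F. Corberi and A. Sarracino, Entropy **21**, 312 (2019), arXiv:1903.09547.

[8] J. Meibohm and M. Esposito, arXiv:2111.07681 and arXiv:2205.10311.

[9] K. Blom and A. Godec, arXiv:2209.14287.

[10] N. Vadakkayil, M. Esposito and J. Meibohm, arXiv:2403.10505.

[11] J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. **45**, 203 (1975); Ann. Phys. **101**, 610 (1976).

[12] E. Presutti, *Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics* (Springer, 2009).

[13] A. Chandra, T. S. Gunaratnam and H. Weber, arXiv:2006.15933.

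[14] J.-D. Deuschel, Probab. Theory Relat. Fields **76**, 325 (1987).

[15] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

[16] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

[17] D. Feyel and A. S. Üstünel, Probab. Theory Relat. Fields **128**, 347 (2004).

[18] K.-O. Widman, Manuscripta Math. **5**, 299 (1971); M. Giaquinta and E. Giusti, Acta Math. **148**, 31 (1982).

[19] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
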